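\documentclass[11pt]{article}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{emp}[thm]{Example}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}

\title{A Direct Proof of the Loop Equation\\ for Special Cubic Hodge Integrals}
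\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Yang, Zhang and Zhou proved that the special cubic Hodge free energies are
the unique solution of a Dubrovin--Zhang loop equation. We give a short proof of
their theorem, in which the Virasoro constraints and the coefficients of the
loop equation are both expressed through one linear functional on Laurent
polynomials in two variables. No reduction to rational parameters is needed.
Neither is the local Calabi--Yau condition, so the same equation holds for
arbitrary Hodge integrals.
\end{abstract}

\tableofcontents

\section{Introduction}

For $2g-2+n>0$, let $\psi_1,\dots,\psi_n$ be the cotangent line classes on the
Deligne--Mumford space $\M_{g,n}$, and let $\mathbb{E}$ be the Hodge bundle.
The components of $\ch(\mathbb{E})$ of positive even degree vanish~\cite{M}.
All Hodge integrals are therefore encoded in the classes
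\[
\Omega_g=\exp\Bigl(\sum_{k\geq1}\sigma_{2k-1}\ch_{2k-1}(\mathbb{E})\Bigr),
\]
which depend on parameters $\bs=(\sigma_1,\sigma_3,\dots)$, and in the
{\it Hodge free energies}
\[
\cH_g(\bt;\bs)=\sum_{n}\frac1{n!}\sum_{i_1,\dots,i_n\geq0}t_{i_1}\cdots t_{i_n}
\int_{\M_{g,n}}\psi_1^{i_1}\cdots\psi_n^{i_n}\,\Omega_g\ \in\ \Q[\bs][[\bt]].
\]
We put
\[
Z=\exp\Bigl(\sum_{g\geq0}\e^{2g-2}\cH_g\Bigr),\qquad
v=\p_{t_0}^2\cH_0,\qquad v_i=\p_{t_0}^i v .
\]
If $\mathcal{C}_g$ is the Chern polynomial of $\mathbb{E}$, then the
{\it special cubic} case
$\Omega_g=\mathcal{C}_g(-p)\mathcal{C}_g(-q)\mathcal{C}_g(-r)$ is given by
\begin{equation}\label{special}
\sigma_{2k-1}=-(2k-2)!\,\bigl(p^{2k-1}+q^{2k-1}+r^{2k-1}\bigr),\qquad pq+qr+rp=0 .
\end{equation}
The last relation is known as the local Calabi--Yau condition.

In the case \eqref{special}, Liu, Yang, Zhang and Zhou~\cite{LYZZ} characterized
the series $\cH_g$, $g\geq1$, by a loop equation of the type introduced by
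Dubrovin and Zhang~\cite{DZ}. Their work builds on the study of the case $p=q$
in~\cite{DLYZ-2}, and it underlies their proof of the Hodge-FVH
correspondence~\cite{LYZZ-2}. To state the result we recall the coefficients of
the equation from \cite[Section~4]{LYZZ}. Let $z_0,z_1,\dots$ and $\mu$ be
independent variables, let $B_{2k}$ be the Bernoulli numbers, and set
\[
\p=\sum_{k\geq0}z_{k+1}\frac{\p}{\p z_k},\quad
\xi=\frac{e^{z_0}}{\mu},\quad \Theta=\frac1{1-\xi},\quad
\Phi(x)=\exp\Bigl(\sum_{k\geq1}\frac{B_{2k}}{(2k)!}\,\sigma_{2k-1}\,x^{1-2k}\Bigr).
\]
Power series $\widetilde P_{k,l}$ in $\xi$, where $k,l\geq0$, are determined by
\begin{align}
&\sum_{l\geq0}\widetilde P_{0,l}\,x^{-l}
=\sqrt x\,\Phi(x)\,\frac1{1-\xi e^{-\p_x}}\Bigl(\frac1{\sqrt x\,\Phi(x)}\Bigr)
=\sum_{m\geq0}\xi^m\,V_m(x),\label{P0}\\
&\widetilde P_{k+1,l}+\widetilde P_{k,l+1}=\xi\p_\xi\widetilde P_{k,l}.\label{Prec}
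\end{align}
Here
\[
V_m(x)=\frac{\Phi(x)}{\Phi(x-m)\sqrt{1-m/x}}
\]
is expanded in powers of $x^{-1}$. Finally,
\begin{equation}\label{Pij}
P_{i,j}=\sum_{k=0}^i\sum_{l=0}^j\cB_{i,k}\,\cB_{j,l}\,\widetilde P_{k,l},
\end{equation}
where the Bell polynomials $\cB_{i,k}\in\Z[z_1,z_2,\dots]$ are defined by
$\p^ie^{xz_0}=e^{xz_0}\sum_{k=0}^i\cB_{i,k}\,x^k$.

We will prove the following theorem. In the case \eqref{special} it is the main
theorem of~\cite{LYZZ}.

\begin{thm}\label{main}
Let $\sigma_1,\sigma_3,\dots$ be indeterminates or arbitrary complex numbers.
The $P_{i,j}$ are polynomials in $\Theta,\bs,z_1,z_2,\dots$, symmetric in $i,j$.
Consider the equation
\begin{align}
&\sum_{i\geq0}\Bigl(\p^i\Theta+\sum_{j=1}^i\binom ijP_{j-1,i-j+1}\Bigr)
\frac{\p\Delta H}{\p z_i}\nn\\
&\quad=\frac{\Theta^2}{16}-\Bigl(\frac1{16}-\frac{\sigma_1}{24}\Bigr)\Theta
+\e^2\sum_{i\geq0}\p^{i+2}\Bigl(\frac{\Theta^2}{16}
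-\Bigl(\frac1{16}-\frac{\sigma_1}{24}\Bigr)\Theta\Bigr)\frac{\p\Delta H}{\p z_i}\nn\\
&\qquad+\frac{\e^2}2\sum_{i,j\geq0}P_{i+1,j+1}
\Bigl(\frac{\p^2\Delta H}{\p z_i\p z_j}
+\frac{\p\Delta H}{\p z_i}\frac{\p\Delta H}{\p z_j}\Bigr),\label{loop}
\end{align}
required to hold identically in $\mu$. It has a solution
\[
\Delta H=\sum_{g\geq1}\e^{2g-2}H_g(z_0,\dots,z_{3g-2};\bs),
\]
and each $H_g$ is unique up to an additive constant. Exactly one solution
satisfies
\begin{equation}\label{norm}
H_1=\frac1{24}\log z_1+\frac{\sigma_1}{24}z_0,\qquad
\sum_{j=1}^{3g-2}jz_j\frac{\p H_g}{\p z_j}=(2g-2)H_g\quad(g\geq2),
\end{equation}
and for this solution
\begin{equation}\label{jet}
\cH_g=H_g(v,v_1,\dots,v_{3g-2};\bs),\qquad g\geq1 .
\end{equation}
In the case \eqref{special}, the $P_{i,j}$ and the normalized $H_g$ depend on
$p,q,r$ only through $\sigma_1,\sigma_3$, and this dependence is polynomial.
\end{thm}

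The proof in \cite{LYZZ} first treats $p=1/K_1$, $q=1/K_2$ with $K_1,K_2$
coprime positive integers, when $V_m$ is a rational function. New time variables
are attached to its poles, and the Virasoro operators are rewritten in these
variables by explicit computation. The loop equation is then derived in terms of
Puiseux series, the products of these series are resummed, and general
parameters are reached by a density argument.

We avoid all of these steps by taking a residue at infinity, for which the poles
of $V_m$ play no role. For a Laurent polynomial $f(x,y)$ let
\[
\la f\ra=\text{the constant term in $x$ of }\ V_m(x)\,f(x,m-x).
\]
The Virasoro constraints are obtained by applying this functional to a product
of two currents (Proposition~\ref{vir}), and the coefficient of $\xi^m$ in
$\widetilde P_{k,l}$ is the moment $\la x^ky^l\ra$ (Lemma~\ref{moments}). The
loop equation follows by the chain rule. Its left-hand side comes from
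differentiating the single identity~\eqref{zero}.

Apart from the elementary string and dilaton equations, we rely on two published
results, both of which are also the starting point of~\cite{LYZZ}. They are the
Witten--Kontsevich theorem and the Faber--Pandharipande form of Mumford's
formula, and they are stated in Section~\ref{sec-vir}. The existence of a jet
representation \eqref{jet}, which \cite{LYZZ} quotes from \cite{DLYZ-1}, is
proved here as well. We do not reprove the Virasoro constraints in the new times
of~\cite{LYZZ}, since Theorem~\ref{main} does not involve them.

Several ingredients are taken from earlier work. The passage from Virasoro
constraints to an equation in jet variables is the method of~\cite{DZ}. The idea
of summing the Virasoro operators with weights $m^{k+1}/(k+1)!$ comes
from~\cite{DLYZ-2}, and the series $V_m$ from~\cite{LYZZ}.
Formula~\eqref{conj} is Givental's interpretation~\cite{G} of Mumford's formula.
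Virasoro constraints for general Hodge integrals are known in other forms
\cite{Z,W}; see also Alexandrov's treatment by bosonic currents of the special
cubic case~\cite{A1} and of semisimple cohomological field theories~\cite{A2}.
Lemma~\ref{IZ} is the Hodge version of the formulae of Itzykson and
Zuber~\cite{IZ} (cf.~\cite{DY,ZZ}). What we add is the direct route from the
constraints to \eqref{loop} by means of $\la\,\cdot\,\ra$, and with it the
extension of \eqref{loop} to all $\bs$.

\paragraph{Organization of the paper}
Section~\ref{sec-vir} introduces the functional and the constraints. In
Section~\ref{sec-mode} we rewrite the constraints in jet variables.
Section~\ref{sec-sum} contains the proof of Theorem~\ref{main} and a check in
genus two.

\section{Virasoro constraints}\label{sec-vir}

In this section and the next, $m$ and the $\sigma_{2k-1}$ are indeterminates.
Write $\tilde t_i=t_i-\delta_{i,1}$ and $Z_{\rm WK}=Z|_{\bs=0}$. The
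Witten--Kontsevich theorem \cite{Witten,K}, in the form given in~\cite{DVV},
states that $L_kZ_{\rm WK}=0$ for $k\geq-1$, where
\begin{align*}
L_k={}&\sum_{i\geq\max(0,-k)}\frac{(2i+2k+1)!!}{2^{k+1}(2i-1)!!}\,
\tilde t_i\,\p_{t_{i+k}}
+\frac{\e^2}2\sum_{i+j=k-1}\frac{(2i+1)!!\,(2j+1)!!}{2^{k+1}}\,\p_{t_i}\p_{t_j}\\
&+\delta_{k,-1}\frac{t_0^2}{2\e^2}+\frac{\delta_{k,0}}{16}.
\end{align*}
The result of Faber and Pandharipande \cite[Proposition~2]{FP}, for a point
target, is
\[
\frac{\p Z}{\p\sigma_{2k-1}}=\frac{B_{2k}}{(2k)!}D_kZ,\qquad
D_k=-\sum_{j\geq0}\tilde t_j\,\p_{t_{j+2k-1}}
+\frac{\e^2}2\sum_{j=0}^{2k-2}(-1)^j\p_{t_j}\p_{t_{2k-2-j}} .
\]
Hence, as power series in $\bs$,
\[
Z=e^GZ_{\rm WK},\qquad G=\sum_{k\geq1}\frac{B_{2k}}{(2k)!}\,\sigma_{2k-1}D_k .
\]

Introduce the current
\[
J(x)=\sum_{a\in\Z}J_ax^a=\e\,\nabla(x)+\e^{-1}\tau(x),\quad
\nabla(x)=\sum_{i\geq0}x^{i+1}\p_{t_i},\quad
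\tau(x)=\sum_{i\geq0}(-x)^{-i}\,\tilde t_i .
\]
The numbers $\gamma_a=\Gamma(a+\frac12)/\Gamma(\frac12)$, $a\in\Z$, satisfy
$\gamma_a\gamma_{-a}=(-1)^a$, and $\gamma_a=(2a-1)!!/2^a$ for $a\geq0$. Thus
$\gamma_{-i}J_{-i}=\tilde t_i/(\e\gamma_i)$ and $J_{i+1}=\e\p_{t_i}$ for
$i\geq0$, so that
\begin{equation}\label{LJJ}
L_{n-1}=\frac12\sum_{a+b=n}\gamma_a\gamma_b\no{J_aJ_b}+\frac{\delta_{n,1}}{16},
\qquad n\geq0 .
\end{equation}
The colons mean that derivatives are placed on the right. In view of
\eqref{LJJ}, we define two linear functionals on Laurent polynomials in $x,y$ by
\begin{equation}\label{bracket}
\la x^ay^b\ra_0=
\begin{cases}
\gamma_a\gamma_b\,\dfrac{m^{a+b}}{(a+b)!},&a+b\geq0,\\[2mm]
0,&a+b<0,
\end{cases}
\qquad\quad
\la f\ra=\la\Phi(x)\Phi(y)f\ra_0 .
\end{equation}
Only finitely many terms of $\Phi(x)\Phi(y)$ contribute to $\la f\ra$. Both
functionals are symmetric in $x,y$, vanish on monomials of negative total
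degree, and send $1$ to $1$.

We apply them to series in $\bt,\e,\bs$ coefficient by coefficient. For
dimension reasons, only finitely many monomials of a given degree in $\bt$ occur
at a given power of $\e$ in $\log Z$, and hence in $Z$. It follows that the
coefficients of $\no{J(x)J(y)}Z$, and of the other series bracketed below, are
indeed Laurent polynomials in $x,y$.

Since $\Phi(x)\Phi(-x)=1$, we can write
\begin{equation}\label{E}
\Phi(x)\Phi(y)=1+(x^{-1}+y^{-1})\,E,\qquad E\in\Q[\bs][[x^{-1},y^{-1}]].
\end{equation}
The constant term of $E$ is $\sigma_1/12$, so $\la E\ra_0=\sigma_1/12$. Denote
\[
\kappa=\frac m{16}+\frac{\sigma_1}{24}.
\]

\begin{lem}\label{residue}
Let $\res$ denote the coefficient of $x^{-1}$ in the expansion at $x=\infty$.
Then
\begin{equation}\label{rules}
\la f\ra=\res\frac{V_m(x)f(x,m-x)}{x},\qquad
\la(x+y)f\ra=m\la f\ra,\qquad \la xy\ra=2m\kappa .
\end{equation}
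\end{lem}

\begin{prf}
Put $n=a+b$. The series
\[
\frac{x^a(m-x)^b}{x\sqrt{1-m/x}}=(-1)^bx^{n-1}(1-m/x)^{b-1/2}
\]
has residue $0$ if $n<0$. If $n\geq0$, its residue is
\[
(-1)^a\binom{b-1/2}{n}m^n=(-1)^a\frac{\gamma_b}{\gamma_{-a}}\frac{m^n}{n!}
=\la x^ay^b\ra_0 .
\]
Applying this to the terms of $\Phi(x)\Phi(y)f$ and using
$\Phi(m-x)=1/\Phi(x-m)$, we get the first formula. The second follows from the
first, and at $\bs=0$ it gives the same rule for $\la\,\cdot\,\ra_0$. By
\eqref{E} we then have
$\la xy\ra=\la xy\ra_0+m\la E\ra_0=m^2/8+m\sigma_1/12$.
\end{prf}

\begin{prp}\label{vir}
The Hodge partition function satisfies
\begin{equation}\label{constraint}
\tfrac12\bigl\la\no{J(x)J(y)}Z\bigr\ra+\kappa Z=0 .
\end{equation}
\end{prp}

\begin{prf}
Apply \eqref{LJJ} to $Z_{\rm WK}$, multiply by $m^n/n!$ and sum over $n\geq0$:
\begin{equation}\label{constraint0}
\tfrac12\bigl\la\no{J(x)J(y)}Z_{\rm WK}\bigr\ra_0+\tfrac m{16}Z_{\rm WK}=0 .
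\end{equation}
We will apply $e^G$ to this identity. With $d=2k-1$ we have
\[
[D_k,\p_{t_i}]=\p_{t_{i+d}},\qquad
[D_k,\tilde t_i]=
\begin{cases}
-\tilde t_{i-d},&i\geq d,\\
(-1)^i\e^2\p_{t_{d-1-i}},&i<d .
\end{cases}
\]
These relations say that $[D_k,J_a]=J_{a+d}$ for every $a\in\Z$. Therefore
$[G,J(x)]=(\log\Phi(x))J(x)$, and
\begin{equation}\label{conj}
e^GJ(x)e^{-G}=\Phi(x)J(x).
\end{equation}
Multiplication by $\Phi$ or $E$ is always defined, because the coefficient of a
monomial in $\bs$ in either series is a Laurent polynomial.

The difference
\[
C=J(x)J(y)-\no{J(x)J(y)}=\sum_{i\geq0}x^{i+1}(-y)^{-i}
\]
is a scalar series, and $(x^{-1}+y^{-1})C=1$. By \eqref{E} this gives
$(\Phi(x)\Phi(y)-1)C=E$. So \eqref{conj} yields
\[
e^G\no{J(x)J(y)}Z_{\rm WK}=\Phi(x)\Phi(y)\no{J(x)J(y)}Z+EZ .
\]
The operator $e^G$ commutes with $\la\,\cdot\,\ra_0$, since each coefficient of
$e^Gf$ is a finite linear combination of coefficients of $f$. As
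$\frac12\la E\ra_0=\sigma_1/24$, it takes \eqref{constraint0} to
\eqref{constraint}.
\end{prf}

\section{Loop equation: a single mode}\label{sec-mode}

The aim of this section is to express \eqref{constraint} in the variables
$v,v_1,v_2,\dots$. Let
\[
T(u)=\sum_{i\geq0}\tilde t_i\frac{u^i}{i!},\qquad I_k=T^{(k)}(v).
\]

\begin{lem}\label{IZ}
We have $T(v)=0$, $\ \p_{t_i}v=v^iv_1/i!$, and
\begin{align}
&\cH_0=\frac12\int_0^vT(u)^2du,\qquad
\cH_1=\frac1{24}\log v_1+\frac{\sigma_1}{24}v,\label{H01}\\
&\cH_g=\sum_{n\geq0}\frac{v_1^{2g-2+n}}{n!}\sum_{i_1,\dots,i_n\geq2}
I_{i_1}\cdots I_{i_n}\int_{\M_{g,n}}\psi_1^{i_1}\cdots\psi_n^{i_n}\,\Omega_g,
\qquad g\geq2 .\label{Hg}
\end{align}
Consequently there are functions $H_g$ satisfying \eqref{norm} and \eqref{jet},
with $H_g\in\Q[\bs][z_1^{\pm1},z_2,\dots,z_{3g-2}]$ for $g\geq2$.
\end{lem}

\begin{prf}
For the moment let $v$ stand for the unique series without constant term such
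that $T(v)=0$. Differentiating this equation gives $v_1=-1/I_1$ and
$\p_{t_i}v=v^iv_1/i!$.

The classes $\Omega_g$ are compatible with forgetting a marked point, so the
string and dilaton equations hold. The former reads
\[
S\cH_g=-\delta_{g,0}\frac{t_0^2}2-\delta_{g,1}\frac{\sigma_1}{24},\qquad
S=\sum_{i\geq0}\tilde t_{i+1}\p_{t_i}.
\]
The coefficient $t_1-1$ of $\p_{t_0}$ in $S$ is invertible, so this equation
determines $\cH_g$ from its restriction to $t_0=0$. From $S\,T(u)=T'(u)$ we get
$Sv=-1$ and $SI_k=0$. Hence the right-hand sides of \eqref{H01} and \eqref{Hg}
satisfy the string equation too; in genus zero this is the identity
$\int_0^vTT'du=-t_0^2/2$.

It thus suffices to compare the two sides at $t_0=0$, where $v=0$,
$I_k=\tilde t_k$ and $v_1=1/(1-t_1)$. A nonzero integral in $\cH_g$ requires
\begin{equation}\label{dim}
(i_1-1)+\dots+(i_n-1)\leq3g-3 .
\end{equation}
So $\cH_0|_{t_0=0}=0$. By the dilaton equation, adding a point with exponent $1$
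multiplies an integral over $\M_{g,n}$ by $2g-2+n$. For $g=1$, \eqref{dim}
forces all exponents to be $1$, and $\int_{\M_{1,1}}\psi_1=\frac1{24}$ gives
$\cH_1|_{t_0=0}=-\frac1{24}\log(1-t_1)$. For $g\geq2$, summing over the points
with exponent $1$ produces the factor $(1-t_1)^{-(2g-2+n)}$, where $n$ counts
the remaining points. This proves \eqref{H01} and \eqref{Hg}. Moreover
$\p_{t_0}^2\cH_0=\p_{t_0}\int_0^vT(u)du=v$, so $v$ is the series of the
Introduction.

By \eqref{dim}, the sum \eqref{Hg} is finite and involves only $I_k$ with
$k\leq3g-2$. Since $I_1=-1/v_1$ and $I_{k+1}=v_1^{-1}\p_{t_0}I_k$ for $k\geq1$,
each $I_k$ is a polynomial in $v_1^{-1},v_2,\dots,v_k$, homogeneous of degree
$-1$ for $\deg v_j=j$. Thus \eqref{Hg} is homogeneous of degree $2g-2$.
\end{prf}

\begin{lem}\label{genus0}
Let $\phi(x)=\tau(x)+\nabla(x)\cH_0$. Then
\begin{equation}\label{g0}
\nabla(x)v_i=\p_{t_0}^{i+1}e^{xv},\quad
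\p_{t_0}\phi(x)=e^{xv},\quad
\nabla(x)\nabla(y)\cH_0=xy\int_0^ve^{(x+y)u}du,
\end{equation}
and
\begin{equation}\label{zero}
\bigl\la\phi(x)\,e^{yv}\bigr\ra=0 .
\end{equation}
\end{lem}

\begin{prf}
The first formula follows from $\nabla(x)v=xe^{xv}v_1$. Since
$\nabla(x)T(u)=xe^{xu}$ and $T(v)=0$, formula \eqref{H01} gives
\[
\nabla(x)\cH_0=\int_0^vxe^{xu}T(u)\,du .
\]
Applying $\p_{t_0}$ and $\nabla(y)$ to this, we get the other two formulae in
\eqref{g0}. The integrand has the primitive
$e^{xu}\sum_{k\geq0}(-x)^{-k}T^{(k)}(u)$, whose value at $u=0$ is $\tau(x)$. As
$I_0=0$, we find
\[
\phi(x)=e^{xv}\sum_{k\geq1}(-x)^{-k}I_k .
\]
By \eqref{rules},
$\la\phi(x)e^{yv}\ra=e^{mv}\sum_{k\geq1}\la(-x)^{-k}\ra I_k$, and every
bracket in this sum vanishes because its argument has negative degree.
\end{prf}

Now define
\begin{align}
Q_{i,j}&=\bigl\la\p^i(e^{xz_0})\,\p^j(e^{yz_0})\bigr\ra
=e^{mz_0}\sum_{k=0}^i\sum_{l=0}^j\cB_{i,k}\,\cB_{j,l}\,\la x^ky^l\ra,\label{Q}\\
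A_i&=\sum_{j=0}^i\binom{i+1}{j+1}Q_{j,i-j}
=\p^ie^{mz_0}+\sum_{j=1}^i\binom ijQ_{j-1,i-j+1}.\label{A}
\end{align}
The second equality in \eqref{Q} uses \eqref{rules}. The one in \eqref{A}
follows from Pascal's rule and the Leibniz formula
$\p^ie^{mz_0}=\p^iQ_{0,0}=\sum_j\binom ijQ_{j,i-j}$.

\begin{prp}\label{modeprp}
With $H_g$ as in Lemma~\ref{IZ}, the series
$\Delta H=\sum_{g\geq1}\e^{2g-2}H_g$ satisfies
\begin{align}
\sum_{i\geq0}A_i\frac{\p\Delta H}{\p z_i}
={}&\kappa e^{mz_0}
+\e^2\sum_{i\geq0}\p^{i+2}\bigl(\kappa e^{mz_0}\bigr)\frac{\p\Delta H}{\p z_i}\nn\\
&+\frac{\e^2}2\sum_{i,j\geq0}Q_{i+1,j+1}
\Bigl(\frac{\p^2\Delta H}{\p z_i\p z_j}
+\frac{\p\Delta H}{\p z_i}\frac{\p\Delta H}{\p z_j}\Bigr).\label{mode}
\end{align}
\end{prp}

\begin{prf}
We first prove \eqref{mode} after the substitution $z_i=v_i$, under which $\p$
becomes $\p_{t_0}$ and $Z=\exp(\e^{-2}\cH_0+\Delta H)$. Divide
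\eqref{constraint} by $Z$ and keep the nonnegative powers of $\e$. By the
symmetry of the bracket, the result is
\begin{align}
-\bigl\la\phi(x)\nabla(y)\Delta H\bigr\ra
={}&\kappa+\tfrac12\bigl\la\nabla(x)\nabla(y)\cH_0\bigr\ra\nn\\
&+\tfrac{\e^2}2\bigl\la\nabla(x)\nabla(y)\Delta H
+\nabla(x)\Delta H\cdot\nabla(y)\Delta H\bigr\ra .\label{raw}
\end{align}
The chain rule turns \eqref{raw} into \eqref{mode} once we know that
\begin{align}
-\bigl\la\phi(x)\nabla(y)v_i\bigr\ra&=A_i,\label{e1}\\
\kappa+\tfrac12\bigl\la\nabla(x)\nabla(y)\cH_0\bigr\ra&=\kappa e^{mv},\label{e2}\\
\tfrac12\bigl\la\nabla(x)\nabla(y)v_i\bigr\ra
&=\p_{t_0}^{i+2}\bigl(\kappa e^{mv}\bigr),\label{e3}\\
\bigl\la\nabla(x)v_i\cdot\nabla(y)v_j\bigr\ra&=Q_{i+1,j+1}.\label{e4}
\end{align}
Applying $\p_{t_0}^{i+1}$ to \eqref{zero} and using \eqref{g0}, we obtain
\[
\bigl\la\phi(x)\nabla(y)v_i\bigr\ra+\sum_{j=0}^i\binom{i+1}{j+1}
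\bigl\la\p_{t_0}^j(e^{xv})\,\p_{t_0}^{i-j}(e^{yv})\bigr\ra=0,
\]
which is \eqref{e1}. By \eqref{g0} and \eqref{rules}, the left-hand side of
\eqref{e2} equals $\kappa+m\kappa\int_0^ve^{mu}du=\kappa e^{mv}$. Applying
$\p_{t_0}^{i+2}$ to \eqref{e2} gives \eqref{e3}, and \eqref{e4} is immediate
from \eqref{g0}.

It remains to remove the substitution. On the line $t_1=t_2=\dots=0$ we have
$v=t_0$, and so $\p_{t_j}v=t_0^j/j!$. Hence
$v_i=\delta_{i,1}+t_i+(\text{terms of degree}\geq2)$, and the substitution
$z_i=v_i$ is injective on power series in $z_0,z_1-1,z_2,\dots$. At each order
in $\e$, both sides of \eqref{mode} belong to
$e^{mz_0}\,\Q[m,\bs][z_1^{\pm1},z_2,\dots]$, which embeds in these power series.
So \eqref{mode} holds identically.
\end{prf}

\section{Loop equation: the sum over modes}\label{sec-sum}

From here on $m$ runs over the nonnegative integers. We show that \eqref{loop}
is the generating series of the equations \eqref{mode}.

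\begin{lem}\label{moments}
We have
\[
\widetilde P_{k,l}=\sum_{m\geq0}\xi^m\la x^ky^l\ra,\qquad
P_{i,j}=\sum_{m\geq0}\mu^{-m}Q_{i,j}.
\]
In particular $\widetilde P_{k,l}=\widetilde P_{l,k}\in\Q[\bs][\Theta]$.
\end{lem}

\begin{prf}
By the first formula in \eqref{rules}, $\la y^l\ra=\la x^l\ra$ is the
coefficient of $x^{-l}$ in $V_m(x)$. So the series $\sum_m\xi^m\la x^ky^l\ra$
satisfy \eqref{P0}. By the second formula they satisfy \eqref{Prec}, and
therefore they equal $\widetilde P_{k,l}$. Comparing \eqref{Pij} with \eqref{Q}
gives the formula for $P_{i,j}$. Finally, $\la x^ky^l\ra\in\Q[\bs][m]$ and
$\sum_m\binom{m+d}{d}\xi^m=\Theta^{d+1}$ for all $d\geq0$.
\end{prf}

\begin{prfn}{Theorem~\ref{main}}
The polynomiality and symmetry of $P_{i,j}$ follow from Lemma~\ref{moments}.
Since $\p\Theta=z_1(\Theta^2-\Theta)$, equation \eqref{loop} is polynomial in
$\Theta$ at each order in $\e$. It is thus equivalent to its expansion in powers
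of $\mu^{-1}$. We have
\[
\sum_{m\geq0}\mu^{-m}e^{mz_0}=\Theta,\qquad
\sum_{m\geq0}\mu^{-m}\kappa e^{mz_0}
=\frac{\Theta^2-\Theta}{16}+\frac{\sigma_1}{24}\Theta .
\]
Together with Lemma~\ref{moments} and \eqref{A}, this shows that the coefficient
of $\mu^{-m}$ in \eqref{loop} is exactly \eqref{mode}. Lemma~\ref{IZ} and
Proposition~\ref{modeprp} now provide a solution of \eqref{loop} that satisfies
\eqref{norm} and \eqref{jet}. All these identities have coefficients polynomial
in $\bs$, so $\bs$ may be given any complex values.

For uniqueness, suppose that two solutions agree up to constants in all genera
below $g$, and let $K$ be the difference of their genus $g$ terms. The
coefficient of $\e^{2g-2}$ on the right of \eqref{mode} involves only
derivatives of $H_1,\dots,H_{g-1}$. Hence
\[
\sum_{i=0}^{3g-2}e^{-mz_0}A_i\,\frac{\p K}{\p z_i}=0,\qquad m=0,1,2,\dots .
\]
By \eqref{bracket}, $\la x^ky^l\ra$ is a polynomial in $m$ with leading term
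$\gamma_k\gamma_l\,m^{k+l}/(k+l)!$. As $\cB_{j,j}=z_1^j$, it follows that
$e^{-mz_0}A_i$ is a polynomial in $m$ with leading term
\[
\frac{(mz_1)^i}{i!}\sum_{j=0}^i\binom{i+1}{j+1}\gamma_j\gamma_{i-j}.
\]
The sum here is a positive number, independent of $\bs$. For $z_1\neq0$ these
polynomials therefore have distinct degrees and are linearly independent. So all
$\p K/\p z_i$ vanish, and $K$ is constant. By induction on $g$, the solution is
unique up to constants. The conditions \eqref{norm} fix the constants, because
$2g-2\neq0$ for $g\geq2$.

In the case \eqref{special}, the elementary symmetric functions of $p,q,r$ are
$-\sigma_1$, $0$ and $\sigma_1^3/3-\sigma_3/6$. Every $\sigma_{2k-1}$ is then a
polynomial in $\sigma_1,\sigma_3$, which gives the last assertion.
\end{prfn}

\begin{emp}\rm
In genus one, \eqref{mode} reads
\[
\frac{\p H_1}{\p z_0}+\frac32\,mz_1\frac{\p H_1}{\p z_1}
=\frac m{16}+\frac{\sigma_1}{24},
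\]
in agreement with \eqref{norm}. For a check in genus two, take
$(z_0,z_1,z_2,\dots)=(0,1,0,\dots)$, where $Q_{i,j}=\la x^iy^j\ra$. Put
\[
\pi_1=\la xy\ra=\frac{m^2}8+\frac{\sigma_1m}{12},\qquad
\pi_2=\la x^2y^2\ra=\frac{3m^4}{128}+\frac{\sigma_1m^3}{96}
+\frac{\sigma_1^2m^2}{288}+\frac{\sigma_3m}{240},
\]
and let $h_i$ be the value of $\p H_2/\p z_i$ at this point. The coefficient of
$\e^2$ in \eqref{mode} is
\begin{align*}
&h_0+\tfrac32m\,h_1+(2m^2-\pi_1)h_2+\tfrac52m(m^2-\pi_1)h_3
+\bigl(3m^4-\tfrac92m^2\pi_1+\pi_2\bigr)h_4\\
&\qquad=\frac{\kappa m^2(m+\sigma_1)}{24}
+\frac{\sigma_1(m+\sigma_1)\pi_1-23\pi_2}{1152}.
\end{align*}
Comparing the coefficients of $m^4,m^3,\dots,m^0$ in turn, we find
\[
h_4=\frac1{1152},\quad h_3=\frac{\sigma_1}{480},\quad
h_2=\frac{7\sigma_1^2}{5760},\quad
h_1=\frac{\sigma_1^3}{8640}-\frac{\sigma_3}{17280},\quad h_0=0 .
\]
These values match the known formula for $H_2$ \cite{DLYZ-1,LYZZ}.
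\end{emp}

\end{document}
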